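# Connected vertex cover with a single table

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cygan (2012) proved that a minimum-weight connected vertex cover with at most $k$ vertices can be found deterministically in $O(2^k k(n+m))$ time and $O(2^k k)$ space. We give a shorter proof that uses no earlier result. It consists of a recursion on $k$ and one recurrence over the subsets of a set of at most $k+1$ vertices. It needs no Steiner tree subroutine, no counting inequality and no approximation algorithm. For unit weights it takes $O(2^k(n+m))$ time, saving a factor of $k$. We also derive the polynomial-space and counting variants.

## 1. Introduction

Let $G$ be a graph with $n$ vertices and $m$ edges. A *cover* is a vertex set that meets every edge. Connectivity and components of a vertex set refer to the subgraph it induces. Connected Vertex Cover asks for a connected cover with at most $k$ vertices.

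### Previous results

Up to polynomial factors, successive deterministic algorithms ran in time $6^k$ [9], $2.9316^k$ [7], $2.7606^k$ [12] and $2.4882^k$ [1]. Cygan et al. [5] reached $2^k$ with randomization, and Cygan [4] reached it deterministically.

As of December 2026 this is still the best known bound [10]. Later work uses Cygan's algorithm as a black box [8] or reuses his lemmas [11]. His proof is the simplest previous one that I know.

### Statements

All algorithms are deterministic, and $k\ge1$ in the three theorems. The main theorem is the following.

**Theorem A** ([4, Theorem 1]). *Given nonnegative real vertex weights $w$, one can find a minimum-weight connected cover with at most $k$ vertices, or report that none exists, in $O(2^k k(n+m))$ time and $O(2^k k)$ space.*

It has two companions.

**Theorem B** ([4, Theorem 3]). *For polynomially bounded nonnegative integer weights, the same problem can be solved in $2^k n^{O(1)}$ time and polynomial space.*

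**Theorem C** (compare [4, Theorem 2]). *The connected covers with at most $k$ vertices can be counted with $O(2^k(k^2+n+m))$ arithmetic operations, storing $O(2^k k)$ integers. The integers have $O(k^2\log n)$ bits.*

As in [4], table look-ups and additions and comparisons of weights cost one step. Space bounds do not include the $O(n+m)$ cells used to store and process the graph.

We may assume $k\le n$, so the operation count in Theorem C is within the $O(2^k k(n+m))$ stated in [4], where the counting recurrence is left to the reader. Both bounds treat arithmetic as unit cost. However, our bound on the length of the integers is $k$ times the $O(k\log n)$ bound on the length of the answer.

### What is new

Cygan's proof of Theorem A has five parts:

1. Iterative compression along a sequence of contracted graphs.
2. A 2-approximation algorithm, which limits the number of compression rounds.
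3. An enumeration of the possible intersections with a known connected cover $Z$. After special cases are removed, each gives a bipartite Steiner tree instance.
4. A dynamic program for those instances, in a weighted and an unweighted version.
5. The inequality $\sum_X 2^{\mathrm{cc}(X)}\le 3\cdot2^{|Z|-1}$, where $X$ ranges over the covers of $G[Z]$ and $\mathrm{cc}$ counts components. This bounds the total work and is the key step in [4].

We replace parts 1 and 2 by a recursion in which $k$ drops by one at each level. The running times then form a geometric series.

We replace parts 3–5 by one table, indexed by subsets $A$ of $Z$. A single subset carries two pieces of information. Its greedy independent subset lists the vertices of $Z$ left out of the solution. Its remaining vertices mark the components that have already been connected. The running time is just the size of the table times $O(n+m)$.

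For unit weights we obtain $O(2^k(n+m))$ time, where [4, Section 2.1] has $O(2^k k(n+m))$.

**Credit.** Iterative compression is due to Reed, Smith and Vetta [14]. Compressing from a *connected* cover comes from [5, 4]. Their analyses use the fact that a vertex has only two possible roles once the role of its parent in a spanning tree is known. The same phenomenon underlies our choice of states. The insensitivity of a greedy set to "externally active" elements is classical; see Crapo [3] for matroids and Dedndreaj and Tittmann [6] for graphs. Our recurrence, like Cygan's Steiner tree routine, follows the textbook dynamic program for Set Cover.

Section 2 is the entire proof of Theorem A. Section 3 is needed only for Theorems B and C.

## 2. Proof of the main theorem

If $G$ has no edges, the answer is $\emptyset$. Otherwise delete the isolated vertices, which lie in no connected cover. If the rest is disconnected, there is no connected cover. So assume that $G$ is connected, and fix an edge $pq$.

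For a nonempty connected set $P$, a **$(P,k)$-solution** is a connected cover $X\supseteq P$ with $|X\setminus P|\le k$. Every cover contains $p$ or $q$. It therefore suffices to find a lightest $(\{p\},k-1)$-solution and a lightest $(\{q\},k-1)$-solution.

**Lemma.** *Let $k\ge0$. Given a $(P,k+1)$-solution $Z$, one can find a lightest $(P,k)$-solution, or report that none exists, in $O(2^k(k+1)(n+m))$ time and $O(2^k(k+1))$ space.*

### Theorem A from the Lemma

We find a lightest $(P,k)$-solution recursively. If $k<0$, there is none. Otherwise, if $P$ is a cover, return $P$.

In the remaining case, some component of $G-P$ contains an edge. Since $G$ is connected, this component has an edge $uv$ with $u$ adjacent to $P$. The set $P'=P\cup\{u,v\}$ is connected. Recurse on $(P',k-1)$.

Every $(P,k)$-solution $X$ contains $u$ or $v$, so $X\cup\{u,v\}$ is a $(P',k-1)$-solution. Hence, if the recursive call finds nothing, there is no $(P,k)$-solution. If it returns $Z$, then $Z$ is a $(P,k+1)$-solution, and we apply the Lemma.

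The total time is $\sum_{i\le k}O(2^i(i+1)(n+m))=O(2^k(k+1)(n+m))$. Successive levels reuse the same space. ∎

### Proof of the Lemma

Let $U=Z\setminus P$. Order $Z$, with $P$ first, so that every vertex of $U$ has an earlier neighbour. Breadth-first search from $P$ in $G[Z]$ gives such an order.

**States.** A state is any subset $A\subseteq U$. Scan $A$ in order, accepting each vertex that has no previously accepted neighbour. Let $I$ be the independent set of accepted vertices, and put
$$C=(Z\setminus I)\cup N(I).$$
Call the vertices outside $C\cup I$ *connectors*. Since $Z$ is a cover and $I$ is independent:

- the covers $X$ with $Z\setminus X=I$ are exactly the sets $C\cup Y$, where $Y$ is a set of connectors;
- all neighbours of a connector lie in $Z\setminus I$.

For $z\in Z\setminus I$, let $\ell(z)$ be the earliest vertex of $Z$ in the component of $C$ that contains $z$. If $\ell(z)\notin P$, then $\ell(z)$ has an earlier neighbour. By the choice of $\ell(z)$, that neighbour is not in $C$, so it is in $I$. The scan would therefore reject $\ell(z)$, and rejected vertices do not affect the scan. Thus:

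$$\text{Adding vertices }\ell(z)\notin P\text{ to }A\text{ changes neither }I\text{ nor }C. \tag{1}$$

So these vertices can be stored in $A$ as marks. For a connector $v$, define the state that marks all components adjacent to $v$:
$$A^v=A\cup\bigl(\{\ell(z):z\in N(v)\}\setminus P\bigr).$$

**The table.** A set $Y$ of connectors *completes* $A$ if every component of $C\cup Y$ meets $P\cup A$. Let $f_j(A)$ be the least weight of a set of at most $j$ connectors that completes $A$, or $\infty$ if there is none.

This table contains the answer. If $A$ is independent, then $I=A$ is disjoint from $C\cup Y$. As $P$ is connected, $Y$ then completes $A$ exactly when $C\cup Y$ is connected. Moreover, $Z\setminus X$ is an independent subset of $U$ for every solution $X$. The optimum is therefore
$$\min\bigl\{\,w(C)+f_{k-|C\setminus P|}(A)\ :\ A\subseteq U\text{ independent},\ |C\setminus P|\le k\,\bigr\}. \tag{2}$$

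**The recurrence.** Call a connector *usable* if it is adjacent to a component of $C$ that meets $P\cup A$. If $\emptyset$ completes $A$, then $f_j(A)=0$ for all $j\ge0$. Otherwise $f_0(A)=\infty$, and for $j\ge1$,
$$f_j(A)=\min_{v\text{ usable}}\bigl(w(v)+f_{j-1}(A^v)\bigr). \tag{3}$$
By (1), the states $A$ and $A^v$ have the same set $C$ and the same connectors. We check both inequalities.

($\le$) Let $v$ be usable and let $Y$ complete $A^v$. Within $C\cup\{v\}$, the vertex $v$ and all vertices of $A^v\setminus A$ are joined to $P\cup A$. Hence $Y\cup\{v\}$ completes $A$.

($\ge$) Let $Y$ complete $A$. Some component of $C$ misses $P\cup A$, and a path in $C\cup Y$ leads from $P\cup A$ to it. This path contains a connector, and its first connector $v$ is usable. Consider a component of $C\cup(Y\setminus\{v\})$. If it contains no neighbour of $v$, it is a component of $C\cup Y$ and so meets $P\cup A$. If it contains a neighbour $z$ of $v$, it also contains $\ell(z)\in P\cup A^v$. Hence $Y\setminus\{v\}$ completes $A^v$.

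**Cost.** For $0\le j\le k$, the table has at most $(k+1)2^{k+1}$ entries. Each takes $O(n+m)$ time. First compute $I$, $C$, the components of $C$ and the function $\ell$. Then one pass over $N(v)$ determines whether $v$ is usable and produces the index $A^v$. Following the minimizers in (2) and (3) recovers an optimal solution. ∎

### Unit weights

For unit weights, drop the index $j$ and let $f(A)$ be the least size of a set completing $A$. The proof of (3) gives $f(A)=1+\min_{v\text{ usable}}f(A^v)$ whenever $\emptyset$ does not complete $A$.

A connector with $A^v=A$ cannot attain a finite minimum, so such connectors may be ignored. We can then fill the table from larger sets to smaller ones. Finally, minimize $|C\setminus P|+f(A)$ over independent sets $A$ and compare the result with $k$.

The whole algorithm now takes $O(2^k(n+m))$ time and $O(2^k)$ space.

## 3. The two companion results

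Keep the notation of the Lemma, and process the independent sets $I\subseteq U$ one at a time. Call a set $Y$ of connectors *good* if $C\cup Y$ is connected.

If a component of $C$ misses $Z$, then no connector is adjacent to it. In that case no set is good, and we skip $I$.

Otherwise, let $K_0$ be the component of $C$ containing $P$. Let $\mathcal K$ be the set of the other components, and let $t=t(I)=|\mathcal K|$. By (1), at least $2^t$ states have $I$ as their accepted set. Summing over the sets $I$ that are not skipped gives
$$\sum_I 2^{t(I)}\le 2^{|U|}. \tag{4}$$

For a connector $v$, let $\Gamma(v)$ be the nonempty set of components of $C$ adjacent to $v$.

### 3.1 Polynomial space: proof of Theorem B

The recursion of Section 2 is unchanged, so only the Lemma needs a new implementation. By (4), it suffices to find, for a fixed $I$, a lightest good set of size at most $d=k-|C\setminus P|\ge0$ in $2^t n^{O(1)}$ time and polynomial space. We adapt Nederlof's branching walks [13].

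A *plan at a component $K$* is a finite object defined recursively. It is either empty, or it consists of a connector $v$ with $K\in\Gamma(v)$ together with one plan at each member of $\Gamma(v)$, including $K$.

The size and weight of a plan are the number and total weight of its connectors, counted with multiplicity. A plan *reaches* the components adjacent to its connectors. A plan at $K_0$ is *full* if it reaches every member of $\mathcal K$.

The connectors of a full plan form a good set of no greater size or weight.

Conversely, order a good set $Y$ so that each member is adjacent to $K_0$ or to a component adjacent to an earlier member. Start with the empty plan at $K_0$ and insert the members in this order. Each replaces an empty subplan and receives empty subplans of its own. This is always possible, because $K_0$ and every reached component retain an empty subplan after each insertion. The result is a full plan of size $|Y|$ and weight $w(Y)$.

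So the optimum is the least weight of a full plan of size at most $d$.

For $S\subseteq\mathcal K$, let $B^S_K$ be the sum of $x^{\text{size}}y^{\text{weight}}$ over the plans at $K$ that reach no member of $S$. By definition,
$$B^S_K=1+\sum_{\substack{v:\ K\in\Gamma(v)\\ \Gamma(v)\cap S=\emptyset}}x\,y^{w(v)}\prod_{K'\in\Gamma(v)}B^S_{K'}.$$
Starting from the value $1$, we obtain these series modulo $x^{d+1}$ after $d$ rounds of substitution.

This takes polynomial time. The exponents of $y$ are at most $d\max_v w(v)$. The coefficients have polynomially many bits, since a plan of size $j$ arises from $j$ insertions with at most $n(1+jn)$ choices each.

By inclusion–exclusion, $\sum_{S\subseteq\mathcal K}(-1)^{|S|}B^S_{K_0}$ counts the full plans by size and weight. Accumulating this sum term by term gives the optimum in $2^t n^{O(1)}$ time and polynomial space.

If the optimum is finite, go through the connectors and discard each one whose removal leaves the optimum unchanged. The survivors contain an optimal good set, and every survivor is indispensable. Hence they form that set. ∎

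### 3.2 Counting: proof of Theorem C

An edgeless graph has $n+1$ connected covers, counting $\emptyset$ as in [4]. Otherwise preprocess as in Section 2. The required number is $N_{\{p\}}+N_{\{q\}}-N_{\{p,q\}}$, where $N_P$ is the number of $(P,k-|P|)$-solutions.

For each of these three sets $P$, the unit-weight algorithm either shows that $N_P=0$ or finds one such solution $Z$. Then $|U|\le k$. It remains to count, for each $I$, the good sets of size at most $k-|C|$. We use the ranked transform of Björklund, Husfeldt, Kaski and Koivisto [2].

For a set $S$ of components, put $g(S)=(1+x)^{e(S)}$, where $e(S)$ is the number of connectors $v$ with $\Gamma(v)\subseteq S$. For $R\subseteq\mathcal K$, let $c(R)$ be the sum of $x^{|Y|}$ over the sets $Y$ of connectors such that

- $\Gamma(v)\subseteq R\cup\{K_0\}$ for every $v\in Y$, and
- $Y$ joins every member of $R$ to $K_0$.

We want the coefficients of $c(\mathcal K)$ up to degree $k-|C|$. Splitting off the part joined to $K_0$ gives
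$$g(S\cup\{K_0\})=\sum_{R\subseteq S}c(R)\,g(S\setminus R)\qquad(S\subseteq\mathcal K). \tag{5}$$
Since $g(\emptyset)=1$, these equations determine $c$.

Take a variable $y_K$ for each $K\in\mathcal K$, write $y^R=\prod_{K\in R}y_K$, and set
$$F=\sum_{R\subseteq\mathcal K}g(R\cup\{K_0\})\,y^R,\qquad H=\sum_{R\subseteq\mathcal K}g(R)\,y^R.$$
The constant term of $H$ is $1$, so $F/H$ is a power series. Comparing coefficients in $F=(F/H)\,H$ shows that its squarefree coefficients satisfy (5). Hence $c(\mathcal K)$ is its coefficient of $y^{\mathcal K}$.

Obtain $F_S$ and $H_S$ by setting $y_K=y$ for $K\in S$ and $y_K=0$ otherwise. The only monomial of degree $t$ involving all $t$ variables is $y^{\mathcal K}$. By inclusion–exclusion,
$$c(\mathcal K)=\sum_{S\subseteq\mathcal K}(-1)^{t-|S|}\,[y^t]\,\frac{F_S}{H_S}.$$

All the numbers $e(S)$ can be found in $O(2^t(n+m))$ time, and the powers of $1+x$ are tabulated once. The polynomials $F_S$ and $H_S$ are sums over $R\subseteq S$ of vectors of length $t+1$. To compute all of them, make one pass for each $K\in\mathcal K$, adding the entry at $S\setminus\{K\}$ to the entry at $S$ for every $S\ni K$. Each quotient is then expanded to degree $t$.

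In total this takes $O(2^t(t+1)^2)$ additions, subtractions and multiplications in $\mathbb Z[x]/(x^{k+1})$, and stores $O(2^t(t+1))$ elements of this ring.

To work with integers, substitute $x=M:=n^k+1$ and compute modulo $M^{k+1}$. The coefficients of $c(\mathcal K)$ of degree at most $k$ lie between $0$ and $n^k$, so they are the base-$M$ digits of the result. Summing the costs by (4) proves Theorem C. ∎
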